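\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\hP}{\widehat{P}}

\begin{document}
\title{Meromorphic solutions of higher Painlev\'e equations of even
periodicity, their degeneracy and their reflection symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every even $N$ and all values of the parameters we find all solutions of the
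higher Painlev\'e equations of periodicity $N$ that are meromorphic at the fixed
singular point $x=0$. This class contains every rational solution. Its members are
meromorphic in the whole plane, and we give closed expressions for them in terms
of entire Schur function series.

For generic parameters there are $\frac12\binom{N}{N/2}$ such solutions.
Degenerate solutions always fill affine spaces of dimension $N/2-1$, and the number
of these spaces is a product of Catalan numbers. We determine how the reflection
automorphisms act on all these solutions and which ones they fix. This extends to
every even $N$ the link between even reflections and degeneracy that was known for
a class of rational solutions with $N=4$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study the higher Painlev\'e equations of even periodicity $N=2n$,
\begin{equation}
g_{i,x}=g_i\sum_{k=1}^{n-1}g_{i+2k}\Big(1-2\sum_{j=1}^{k}g_{i+2j-1}\Big)
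-\frac{A_i}{2x}\,g_i+\frac{\alpha_i}{2x},\qquad
A_i=\sum_{k=0}^{n-1}\alpha_{i+2k},
\label{system}
\end{equation}
where $i\in\ZZ$, $g_{i+N}=g_i$, $\alpha_{i+N}=\alpha_i\in\CC$ and
\begin{equation}
\sum_{k=0}^{n-1}g_{i+2k}=1,\qquad \sum_{i=1}^N\alpha_i=2 .
\label{constraints}
\end{equation}
These are the Noumi--Yamada systems of type $A^{(1)}_{N-1}$ \cite{NY}, and $N=4$
gives the Painlev\'e V equation. The trivial case $N=2$ is allowed. By a
\emph{meromorphic solution} we mean one for which all $g_i$ are meromorphic at
$x=0$.

Aratyn, Gomes, Lobo and Zimerman \cite{AGLZ} showed that the reflections
\begin{equation}
\hP_r:\quad g_i(x)\to g_{r-i}(-x),\qquad \alpha_i\to\alpha_{r-i}
\label{reflection}
\end{equation}
are symmetries of \eqref{system}. For $N=4$ they expressed one class of rational
solutions by determinants of Kummer polynomials. They then showed that the
reflections with even $r$ account for the degenerate pairs in this class, that is,
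for the pairs of different solutions with equal parameters found in
\cite{CD,AGLZ2}. The case $N>4$ was left open.

We treat every even $N$, all parameters and all meromorphic solutions. In this
larger class even generic parameters carry several solutions, which differ in
their poles at $x=0$. We therefore call two different solutions
\emph{degenerate} when they share both the parameters and the polar parts at
$x=0$. The pairs of \cite{AGLZ} are of this kind (Example \ref{ex:source}). The
results are the following.
\begin{enumerate}
\item We list all meromorphic solutions and give a closed expression for each.
The list consists of isolated solutions and of $(n-1)$-dimensional affine families
of degenerate solutions. Both are counted exactly (Theorem \ref{thm:main} and
Corollary \ref{cor:count}).
\item For $N\ge6$, an even reflection that fixes the parameters acts non-trivially
on every degenerate family that it preserves. We compute the dimension of its
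fixed set (Theorem \ref{thm:even}).
\item An odd reflection that fixes the parameters preserves no degenerate family.
It always has exactly $\binom{n-1}{\lfloor n/2\rfloor}$ invariant meromorphic
solutions (Theorem \ref{thm:odd}).
\item When all $\alpha_i$ are even integers, one degenerate family is spanned by
$n$ rational solutions given by determinants of Kummer polynomials. The
reflections reverse the order of these solutions (Theorem \ref{thm:rational}).
\end{enumerate}

The closest earlier work on meromorphic solutions concerns $N=4$. Kaneko and
Ohyama \cite{KO} found the Painlev\'e V transcendents analytic at the origin for
generic parameters and computed their monodromy with hypergeometric functions.
For the local theory of that equation see also \cite{GLS,Sh}. Expansions at the
origin for dressing chains of small period appear in \cite{SRK}. Rational
solutions were classified for $N=4$ in \cite{KLM}, for $N=6$ in \cite{Mat} and for
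odd $N$ in \cite{GGM}. For general even $N$ they were constructed from universal
characters and Laguerre Wronskians in \cite{Ts,GGLM}. We know of no earlier
classification of the meromorphic solutions for $N>4$.

Section \ref{sec:dress} rewrites \eqref{system} as a dressing chain and bounds its
singularity at $x=0$. Section \ref{sec:linear} constructs a transform that turns a
Darboux transformation into a first order operator with constant coefficients. In
section \ref{sec:closed} this reduces the nonlinear problem to a linear one, which
we solve. Sections \ref{sec:even} and \ref{sec:odd} deal with even and odd
reflections, and section \ref{sec:rational} with rational degenerate solutions.
Appendix \ref{app} contains a convergence estimate.

\section{Dressing chain form of the equations for even periodicity}
\label{sec:dress}

We work with formal Laurent series and write $\theta=x\,d/dx$. Choose numbers
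$\epsilon_i$, $i\in\ZZ$, with
\begin{equation}
\epsilon_{i+1}-\epsilon_i=\alpha_i/2,\qquad\text{so that}\qquad
\epsilon_{i+N}=\epsilon_i+1 .
\label{eps}
\end{equation}
They are unique up to a common additive constant. In the variable $x$ the dressing
chain of \cite{VS,Ad} is the following system for $N$-periodic functions $w_i$ and
potentials $U_i$:
\begin{equation}
U_i=\theta w_i+(w_i-\tfrac14)^2-\epsilon_ix,\qquad
U_{i+1}=-\theta w_i+(w_i+\tfrac14)^2-\epsilon_ix .
\label{chain}
\end{equation}
It implies $U_{i+N}=U_i-x$. Its equivalence with \eqref{system} is known
\cite{Ad,AGLZ}. We include a proof to fix the normalization.

\begin{lem}\label{lem:equiv}
Periodic series $g_i\in\CC((x))$ obeying \eqref{constraints} solve \eqref{system}
if and only if $xg_i=w_i+w_{i+1}$ for a solution $w_i\in\CC((x))$ of
\eqref{chain}. This solution is unique.
\end{lem}

\begin{proof}
By \eqref{constraints} the equations $w_i+w_{i+1}=xg_i$ have a periodic solution,
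unique up to $w_i\to w_i+(-1)^if(x)$. With $D_i=w_i-w_{i+1}$, the chain
\eqref{chain} is equivalent to
\begin{equation}
\theta g_i=g_i(D_i-\tfrac12)+\alpha_i/2 .
\label{gD}
\end{equation}
Summing over the indices of one parity gives the necessary condition
\begin{equation}
\sum_{k=0}^{n-1}g_{i+2k}D_{i+2k}=(1-A_i)/2 .
\label{cond}
\end{equation}
The conditions for even and odd $i$ are equivalent, because $\sum_{i=1}^Ng_iD_i=0$
and $A_i+A_{i+1}=2$. They hold for exactly one $f$.

Put $u_k=g_{i+2k}$. From $D_i-D_{i+2}=x(g_i-2g_{i+1}+g_{i+2})$ we get
\[
D_i-D_{i+2k}=x\Big(2\sum_{0\le j<k}u_j+u_k-u_0-2\sum_{j=1}^kg_{i+2j-1}\Big).
\]
Multiply by $u_k$ and sum over $0\le k<n$. Since
$\sum_ku_k(2\sum_{j<k}u_j+u_k)=1$ and $1-u_0=\sum_{k\ge1}u_k$, condition
\eqref{cond} yields
\[
D_i-\tfrac12=x\sum_{k=1}^{n-1}u_k\Big(1-2\sum_{j=1}^kg_{i+2j-1}\Big)-A_i/2 .
\]
Thus, under \eqref{cond}, equations \eqref{gD} and \eqref{system} coincide.
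\end{proof}

The next proof uses a descent on pole orders of the kind familiar from \cite{DG}.

\begin{lem}\label{lem:nopole}
If $w_i\in\CC((x))$ solve \eqref{chain} and $\sum_{i=1}^Nw_i=x$, then all $w_i$
and $U_i$ belong to $\CC[[x]]$.
\end{lem}

\begin{proof}
Let $L_i=x^{-1}(\theta^2-U_i)$ and $Q_i^\pm=x^{-1/2}(\theta\pm w_i+\frac14)$.
Equations \eqref{chain} say that $Q_i^+Q_i^-=L_i-\epsilon_i$ and
$Q_i^-Q_i^+=L_{i+1}-\epsilon_i$. Hence $M=Q_N^-\cdots Q_1^-$ satisfies
$ML=(L+1)M$, where $L=L_1$. There is a unique expansion
$M=\sum_{l\ge0}(a_l+b_l\theta)L^l$ with $a_l,b_l\in\CC((x))$. The product
$Q^-_{i+1}Q^-_i$ equals $L-x^{-1}(w_i+w_{i+1})\theta$ plus a function, so
$b_{n-1}=-1$.

Write $U=U_1$, let a prime denote $\theta$, and put $b_{-1}=0$. The relation
$ML=(L+1)M$ reads
\[
2a_l'+b_l''+xb_l=0,\qquad
a_l''+xa_l+2Ub_l'+U'b_l+x(2b_{l-1}'+b_{l-1})=0 .
\]
Suppose that $U$ has a pole of order $m\ge1$, and that the lowest power in $b_l$
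is $x^k$ with $k\le0$. By the first equation $a_l$ contains no power below $x^k$.
The lowest power in $2Ub_l'+U'b_l$ is $x^{k-m}$, because $2k-m\neq0$. By the
second equation $b_{l-1}$ is nonzero, with lowest power $x^{k-m-1}$. Starting from
$l=n-1$ we arrive at $b_{-1}\ne0$, a contradiction.

So $U_1$ has no pole, and the same holds for every $U_i$. A pole of $w_i$ would
give a pole of $U_i$ by \eqref{chain}.
\end{proof}

\section{Linearization of the Darboux transformations}
\label{sec:linear}

Throughout this section $\nu\in\CC\setminus\{-1,-2,\dots\}$. We write
$(\nu)_k=\nu(\nu+1)\cdots(\nu+k-1)$ and
$\nu^{\underline k}=\nu(\nu-1)\cdots(\nu-k+1)$.

\subsection{Darboux transformations of $\tau$-functions}

Every $U\in\nu^2/4+x\CC[[x]]$ can be written with a unique $\tau\in1+x\CC[[x]]$ as
\[
U=U[\nu,\tau]:=\nu^2/4-(2\theta^2-\theta)\log\tau .
\]
The equation $\theta^2\phi=(U+\epsilon x)\phi$ has a unique solution
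$\phi_\epsilon=x^{\nu/2}(1+O(x))$, since the recursion for its $k$-th coefficient
divides by $k(k+\nu)\ne0$. Define
\begin{equation}
\cD_{\nu,\epsilon}\tau=x^{-\nu/2}\phi_\epsilon\,\tau,\qquad
w=\frac{2\nu+1}{4}+\theta\log\frac{\cD_{\nu,\epsilon}\tau}{\tau} .
\label{step}
\end{equation}
Then $w-\frac14=\theta\log\phi_\epsilon$ and
$U[\nu+1,\cD_{\nu,\epsilon}\tau]-U[\nu,\tau]=w-2\theta w$. Therefore
\begin{equation}
U[\nu,\tau]=\theta w+(w-\tfrac14)^2-\epsilon x,\qquad
U[\nu+1,\cD_{\nu,\epsilon}\tau]=-\theta w+(w+\tfrac14)^2-\epsilon x .
\label{riccati}
\end{equation}
Moreover, $w$ is the only power series with constant term $(2\nu+1)/4$ that solves
the first of these equations.

We need Crum's formula \cite{Cr} in this normalization. Start at $\nu=0$ and let
$\psi_\lambda=1+O(x)$ solve $\theta^2\psi=(U[0,\tau]+\lambda x)\psi$. For distinct
$\lambda_1,\dots,\lambda_\ell$,
\begin{equation}
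\cD_{\ell-1,\lambda_\ell}\cdots\cD_{0,\lambda_1}\tau
=\mathrm{const}\cdot\tau\,x^{-\ell(\ell-1)/2}\,W_\ell,\qquad
W_\ell=\det\big[\theta^{a-1}\psi_{\lambda_b}\big]_{a,b=1}^\ell .
\label{crum}
\end{equation}
Indeed, $x^{-1/2}(\theta-w+\frac14)$ sends $\phi_\lambda$ to
$(\lambda-\epsilon)/(\nu+1)$ times the normalized solution for the new potential.
The product of the first $\ell$ such operators is $x^{-\ell/2}(\theta^\ell+\cdots)$
and annihilates $\psi_{\lambda_1},\dots,\psi_{\lambda_\ell}$. The solution used in
the next step is thus a nonzero multiple of $x^{-\ell/2}W_{\ell+1}/W_\ell$, and
\eqref{crum} follows by induction.

For a Young diagram $Y$, let $s_Y$ be the Schur function, $H_Y$ the product of the
hook lengths, and $(\nu)_Y=\prod_{(i,j)\in Y}(\nu+j-i)$. The facts on symmetric
functions that we use are in \cite[Ch.~I]{Mac}. For $\tau=1$ we have
$\psi_\lambda=\sum_k(\lambda x)^k/k!^2$. With $\Delta$ the Vandermonde
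determinant, the Cauchy--Binet formula gives
\[
W_\ell=\sum_{0\le k_1<\dots<k_\ell}
\frac{\Delta(k)\det[\lambda_b^{k_a}]}{\prod_ak_a!^2}\,x^{k_1+\dots+k_\ell}.
\]
Put $k_a=Y_{\ell+1-a}+a-1$. Then $\det[\lambda_b^{k_a}]=\Delta(\lambda)s_Y(\lambda)$,
$\Delta(k)/\prod k_a!=1/H_Y$ and $\prod k_a!=(\ell)_Y\prod(a-1)!$. Hence
\begin{equation}
\cD_{\ell-1,\lambda_\ell}\cdots\cD_{0,\lambda_1}1=
\sum_{Y\text{ with at most }\ell\text{ rows}}
\frac{s_Y(\lambda_1,\dots,\lambda_\ell)}{H_Y\,(\ell)_Y}\,x^{|Y|}.
\label{bessel}
\end{equation}
This is the hypergeometric function ${}_0F_1$ of a matrix argument, whose
determinant form is classical \cite{GR}. We now continue it in the number $\ell$
of Darboux transformations.

\subsection{A Schur function transform}

A \emph{series of index $\nu$} is a formal expression
\[
\xi(t)=\Gamma(\nu+1)\,t^{-\nu-1}E(t),\qquad E(t)=1+E_1t+E_2t^2+\cdots .
\]
Give the elementary symmetric functions the values $\se_k=\nu^{\underline k}E_k$.
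This fixes the values of the complete functions $\sfh_k$, the power sums $\sfp_k$
and all $s_Y$. We set
\begin{equation}
\cT[\xi](x)=\sum_Y\frac{s_Y}{(\nu)_Y}\,\frac{x^{|Y|}}{H_Y}.
\label{T}
\end{equation}
For $Y=(a_1,\dots,a_\rho\,|\,b_1,\dots,b_\rho)$ in Frobenius notation we have
$(\nu)_Y=\prod_i(\nu+1)_{a_i}\nu^{\underline{b_i+1}}$. Giambelli's formula
$s_Y=\det[s_{(a_i|b_j)}]$ and the identity
$s_{(a|b)}=\sum_{j=0}^a(-1)^j\sfh_{a-j}\se_{b+1+j}$ then give
\begin{equation}
\frac{s_Y}{(\nu)_Y}=\det[K_{a_ib_j}]_{i,j=1}^\rho,\qquad
K_{ab}=\frac1{(\nu+1)_a}\sum_{j=0}^a(-1)^j\,\sfh_{a-j}\,
(\nu-b-1)^{\underline j}\,E_{b+1+j}.
\label{K}
\end{equation}
The right side is finite for $\nu=0,1,2,\dots$ too, and there it is the definition
of $s_Y/(\nu)_Y$. The coefficient of $x^d$ in $\cT[\xi]$ is thus a polynomial in
$E_1,\dots,E_d$ and a rational function of $\nu$ with poles only at negative
integers. It is homogeneous of weight $d$ if $E_k$ has weight $k$. Consequently
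\begin{equation}
E(t)\to E(-t)\qquad\text{induces}\qquad \cT[\xi](x)\to\cT[\xi](-x).
\label{parity}
\end{equation}

Let $\partial=d/dt$ and $\Pi(s)=\nu+\sum_{k\ge1}\sfp_ks^k/k!$.

\begin{prop}\label{prop:T}
\begin{enumerate}
\item[(i)] $\cT$ is a bijection from the series of index $\nu$ onto $1+x\CC[[x]]$.
\item[(ii)] $(\epsilon-\partial)\xi$ has index $\nu+1$, and
$\cT[(\epsilon-\partial)\xi]=\cD_{\nu,\epsilon}\cT[\xi]$. This operation replaces
$\Pi(s)$ by $\Pi(s)+e^{\epsilon s}$.
\item[(iii)] $\cT[e^{ct}\xi]=e^{cx}\,\cT[\xi]$. This operation replaces $\Pi(s)$ by
$e^{cs}\Pi(s)$.
\item[(iv)] If $E(t)$ converges near $t=0$, then $\cT[\xi]$ is an entire function
of order at most $2$.
\end{enumerate}
\end{prop}

Part (ii) is a formal counterpart of a known fact: a Darboux transformation
essentially multiplies the singular Weyl function of a Bessel type operator by a
linear factor \cite{KST}. Here $\xi$ plays the role of an inverse Laplace
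transform of the Weyl function.

\begin{proof}
(i) In the coefficient of $x^k$, the variable $E_k$ occurs only in the terms $j=a$
of the hooks $(a|b)$ with $a+b+1=k$. For these $H_Y=k\,a!\,b!$. The coefficient of
$E_k$ is therefore
\[
\frac{\nu^{\underline k}}{k!}\sum_{a=0}^{k-1}\binom{k-1}{a}
\frac{(-1)^a}{(\nu-k+1+a)_k}
=\frac{\nu^{\underline k}\,(k)_{k-1}}{k!\,(\nu-k+1)_{2k-1}}
=\frac{(2k-2)!}{k!\,(k-1)!\,(\nu+1)_{k-1}} .
\]
This is an identity of rational functions of $\nu$, obtained by iterating
$1/(y)_k-1/(y+1)_k=k/(y)_{k+1}$. The result is finite and nonzero, so the $E_k$
are determined successively by $\cT[\xi]$.

In (ii) and (iii), each coefficient of order $d$ on either side is polynomial in
$E_1,\dots,E_d,\epsilon,c$ and rational in $\nu$, with poles only at negative
integers. It is thus enough to treat integers $\nu=\ell\ge d$, with
$\se_k=\se_k(\lambda_1,\dots,\lambda_\ell)$ for $k\le\ell$ and with
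$\lambda_1,\dots,\lambda_\ell,\epsilon$ distinct. In that case
$\Pi(s)=\sum_be^{\lambda_bs}$, and $\cT[\xi]$ agrees with \eqref{bessel} up to
order $x^\ell$.

(ii) The series $(\epsilon-\partial)\xi$ has index $\nu+1$ and coefficients
$((\nu+1-k)E_k+\epsilon E_{k-1})/(\nu+1)$. So $\se_k$ becomes
$\se_k+\epsilon\,\se_{k-1}$, which amounts to adjoining
$\lambda_{\ell+1}=\epsilon$. Both claims follow, the first from \eqref{bessel}.

(iii) Multiplication by $e^{ct}$ replaces $\se_k$ by
$\sum_j\binom{\ell-j}{k-j}c^{k-j}\se_j$, which amounts to
$\lambda_b\to\lambda_b+c$. This gives the claim on $\Pi$. From
$U[\nu,e^{cx}\tau]=U[\nu,\tau]-cx$ we get
$\cD_{\nu,\epsilon+c}(e^{cx}\tau)=e^{cx}\cD_{\nu,\epsilon}\tau$. Hence, up to order
$x^\ell$, the series $\cT[e^{ct}\xi]$ and $e^{cx}\cT[\xi]$ are the images of $1$
and of $e^{cx}$ under the same map
$\cD_{\ell-1,\lambda_\ell+c}\cdots\cD_{0,\lambda_1+c}$.

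Now suppose that two series $\tau$ differ by $\beta x^k+O(x^{k+1})$, $k\ge1$. Their
potentials differ by $-k(2k-1)\beta x^k+O(x^{k+1})$, so their images under
$\cD_{\nu,\epsilon}$ differ by
\[
\Big(1-\frac{2k-1}{k+\nu}\Big)\beta x^k+O(x^{k+1})
=\frac{\nu+1-k}{\nu+k}\,\beta x^k+O(x^{k+1}).
\]
The factor vanishes for $k=\nu+1$. The series $1$ and $e^{cx}$ agree modulo $x$,
so after the steps $\nu=0,\dots,\ell-1$ their images agree modulo $x^{\ell+1}$.

Part (iv) is proved in Appendix \ref{app}.
\end{proof}

\section{Closed expressions for all meromorphic solutions}
\label{sec:closed}

A \emph{signature} is an $N$-periodic sequence $\sigma_i=\pm1$ with
$\sum_{i=1}^N\sigma_i=0$. We attach to it the $N$-periodic numbers
\begin{equation}
\nu_i=\sum_{j=i}^{i+N-1}\sigma_j\epsilon_j,\qquad \nu_{i+1}=\nu_i+\sigma_i .
\label{nu}
\end{equation}
The signature is \emph{resonant} if the $\nu_i$ are integers.

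For $c\in\CC$, the \emph{word of level $c$} is the list of the signs $\sigma_j$
with $\epsilon_j=c$, ordered by increasing $j\in\ZZ$. By \eqref{eps} it has at most
$N$ letters. Its partial sums are
\[
m_i(c)=\sum_{j<i,\ \epsilon_j=c}\sigma_j .
\]
We call $\sigma$ \emph{admissible} if every such word is a Dyck word, meaning that
its partial sums are non-negative and its total sum is zero. At most one of
$\pm\sigma$ is admissible. For admissible $\sigma$ we put
\begin{equation}
q_i(\lambda)=\prod_c(c-\lambda)^{m_i(c)},\qquad d_j=m_{j+1}(\epsilon_j).
\label{q}
\end{equation}
The product is finite, because $m_i(c)\ne0$ requires
$c=\epsilon_j=\epsilon_{j'}$ with $j<i\le j'$. The $d_j$ are $N$-periodic.

Finally, $\cM_\sigma=\cM_{-\sigma}$ denotes the set of meromorphic solutions in
which $g_i$ has a pole at $x=0$ exactly when $\sigma_i=\sigma_{i+1}$. Sets
belonging to different pairs $\pm\sigma$ are disjoint. For $\sigma_i=(-1)^i$ we
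get the solutions holomorphic at the origin.

\begin{thm}\label{thm:main}
Let $N=2n$ and let the parameters be arbitrary. Every formal Laurent series
solution of \eqref{system}, \eqref{constraints} converges, extends meromorphically
to $\CC$, and lies in some $\cM_\sigma$. It has the form
\begin{equation}
g_i=\frac{(\sigma_i+\sigma_{i+1})\,\nu_{i+1}}{2x}
+\frac{d}{dx}\log\frac{\tau_{i+2}}{\tau_i},
\label{solution}
\end{equation}
where the $\tau_i$ are entire of order at most $2$ and $\tau_i(0)=1$. More
precisely:
\begin{enumerate}
\item[(a)] If $\sigma$ is not resonant, $\cM_\sigma$ consists of one solution. It is
given by
\begin{equation}
\tau_i=\sum_Y\frac{s_Y(\sfp^{(i)})}{H_Y\,(\nu_i)_Y}\,x^{|Y|},\qquad
\sfp^{(i)}_k=\frac1{k+1}\sum_{j=i}^{i+N-1}\sigma_jB_{k+1}(\epsilon_j),
\label{isolated}
\end{equation}
where the $\sfp_k^{(i)}$ are the values of the power sums and the $B_k$ are the
Bernoulli polynomials.
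\item[(b)] If $\sigma$ is admissible, then it is resonant and $\cM_\sigma$ is an
affine space of dimension $n-1$. Its points are given, without repetition, by
\begin{equation}
\tau_i=\cT\bigg[q_i(\partial)\bigg(\frac1{e^t-1}
\sum_{\substack{i\le j<i+N\\ \sigma_j=-1}}\gamma_j\,t^{d_j}e^{\epsilon_jt}
\bigg)\bigg].
\label{family}
\end{equation}
The $n$ constants $\gamma_j=\gamma_{j+N}$ are subject to one condition: those with
$d_j=0$ add up to $1$ over a period.
\item[(c)] If $\sigma$ is resonant and neither $\sigma$ nor $-\sigma$ is admissible,
$\cM_\sigma$ is empty.
\end{enumerate}
\end{thm}

We call the sets in (b) \emph{degenerate families}. Their affine structure is that
of the coordinates $\gamma_j$. The proof takes up the next three subsections.

\subsection{The linear chain}

A \emph{linear chain} of signature $\sigma$ is a sequence of series $\xi_i$ of
indices $\mu_i\notin\{-1,-2,\dots\}$ such that
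\begin{equation}
\xi_{i+1}=(\epsilon_i-\partial)\xi_i\ \ \text{if }\sigma_i=1,\qquad
\xi_i=(\epsilon_i-\partial)\xi_{i+1}\ \ \text{if }\sigma_i=-1,\qquad
\xi_{i+N}=e^t\xi_i .
\label{linear}
\end{equation}
Going once around the period gives
\begin{equation}
\prod_{\substack{i\le j<i+N\\ \sigma_j=1}}(\partial-\epsilon_j)\ \xi_i=
\prod_{\substack{i\le j<i+N\\ \sigma_j=-1}}(\partial-\epsilon_j)\ (e^t\xi_i).
\label{hyper}
\end{equation}
In the variable $e^t$ this is the hypergeometric equation of ${}_nF_{n-1}$. Its
coefficients are holomorphic at $t=0$, and the leading one, $1-e^t$, has a simple
zero. So $t=0$ is a regular singular point. Substituting $t^\varrho$ gives the
indicial equation $\varrho^{\underline{n-1}}(\varrho+1+\nu_i)=0$. Since $-\mu_i-1$
is not a non-negative integer, we have $\mu_i=\nu_i$. Formal solutions at a regular
singular point converge \cite[Ch.~4]{CL}, so every $\cT[\xi_i]$ is entire of order
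at most $2$.

\begin{prop}\label{prop:chain}
Formula \eqref{solution} with $\tau_i=\cT[\xi_i]$ maps the linear chains of
signature $\sigma$ injectively into $\cM_\sigma$. Every formal Laurent series
solution comes from a linear chain. If that chain has a non-resonant signature
$\sigma$, the solution also comes from a chain of signature $-\sigma$.
\end{prop}

\begin{proof}
Given a chain, put
\[
U_i=U[\nu_i,\tau_i],\qquad
w_i=\tfrac14(\nu_{i+1}^2-\nu_i^2)+\theta\log(\tau_{i+1}/\tau_i).
\]
If $\sigma_i=1$, then \eqref{chain} follows from Proposition \ref{prop:T}(ii) and
\eqref{riccati} with $w=w_i$. If $\sigma_i=-1$, it follows in the same way with
$w=-w_i$ and with $U_i,U_{i+1}$ exchanged. By Proposition \ref{prop:T}(iii),
$\tau_{i+N}=e^x\tau_i$. Hence $w_i$ is periodic and $\sum_{i=1}^Nw_i=x$. So
$g_i=(w_i+w_{i+1})/x$, which is \eqref{solution}, obeys \eqref{constraints} and
solves \eqref{system} by Lemma \ref{lem:equiv}.

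If $\sigma_i=\sigma_{i+1}$, then $\nu_{i+1}\ne0$, since otherwise $\nu_i$ or
$\nu_{i+2}$ would be $-1$. The solution therefore lies in $\cM_\sigma$. It
determines the $w_i$, hence the $U_i$, the $\tau_i$ and, by Proposition
\ref{prop:T}(i), the $\xi_i$.

Conversely, take a formal solution. By Lemmas \ref{lem:equiv} and
\ref{lem:nopole} it gives power series $w_i,U_i$. The square roots of $4U_i(0)$ are
$\pm(2w_i(0)-\frac12)$ and those of $4U_{i+1}(0)$ are $\pm(2w_i(0)+\frac12)$. So
either all these roots are integers or none is. In the first case let $\mu_i$ be
the non-negative root of $4U_i(0)$. In the second case choose either root as
$\mu_1$, and choose the other $\mu_i$ so that neighbours differ by $\pm1$.

In both cases $\sigma_i=\mu_{i+1}-\mu_i=\pm1$ and $\mu_{i+N}=\mu_i$. Indeed,
$\mu_{i+N}=\pm\mu_i$, and in the second case the minus sign would make $2\mu_i$ an
even integer. Thus $\sigma$ is a signature, and in the second case the other
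choice of $\mu_1$ gives $-\sigma$.

Define $\tau_i$ by $U_i=U[\mu_i,\tau_i]$. Then $\tau_{i+N}=e^x\tau_i$. We have
$w_i(0)=U_{i+1}(0)-U_i(0)=(\mu_{i+1}^2-\mu_i^2)/4$. The uniqueness stated after
\eqref{riccati} now gives $\tau_{i+1}=\cD_{\mu_i,\epsilon_i}\tau_i$ if
$\sigma_i=1$, and $\tau_i=\cD_{\mu_{i+1},\epsilon_i}\tau_{i+1}$ if $\sigma_i=-1$.
By Proposition \ref{prop:T}, the series $\xi_i$ of index $\mu_i$ with
$\cT[\xi_i]=\tau_i$ satisfy \eqref{linear}.
\end{proof}

To prove Theorem \ref{thm:main} it remains to find all linear chains.

\subsection{Non-resonant signatures}

The exponent $-\nu_i-1$ of \eqref{hyper} is not an integer, while the other
exponents are. So \eqref{hyper} has only one solution that is a series of index
$\nu_i$, and there is at most one chain. To construct it, put
\[
\Pi_i(s)=\frac1{e^s-1}\sum_{j=i}^{i+N-1}\sigma_je^{\epsilon_js}
=\nu_i+\sum_{k\ge1}\sfp_k^{(i)}\frac{s^k}{k!}.
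\]
Since $\nu_i^{\underline k}\neq0$, there is a unique series $\xi_i$ of index $\nu_i$
with these power sums. We have $\Pi_{i+1}=\Pi_i+\sigma_ie^{\epsilon_is}$ and
$\Pi_{i+N}=e^s\Pi_i$. By Proposition \ref{prop:T}(ii),(iii) the $\xi_i$ satisfy
\eqref{linear}. This proves (a).

\subsection{Resonant signatures}
\label{sub:resonant}

A chain of resonant signature has integer indices $\nu_i\ge0$. The polar part of
$\xi_i$ is $q_i(\partial)t^{-1}$ for a unique polynomial
$q_i(\lambda)=(-\lambda)^{\nu_i}+\cdots$. Taking polar parts in \eqref{linear} and
using $e^tq(\partial)=q(\partial-1)e^t$, we find
\begin{equation}
q_{i+1}(\lambda)=(\epsilon_i-\lambda)^{\sigma_i}q_i(\lambda),\qquad
q_{i+N}(\lambda)=q_i(\lambda-1).
\label{qrel}
\end{equation}
By the second relation a given $c$ is not a root of $q_i$ when $|i|$ is large. By
the first, its multiplicity in $q_i$ is then $m_i(c)$. Hence $\sigma$ is admissible
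and $q_i$ is the polynomial \eqref{q}. This proves (c).

Now let $\sigma$ be admissible. The polynomials \eqref{q} satisfy \eqref{qrel}.
Comparing the terms of order $1/\lambda$ in
$q_i(\lambda-1)/q_i(\lambda)=\prod_{j=i}^{i+N-1}(\epsilon_j-\lambda)^{\sigma_j}$
gives $\deg q_i=\nu_i$. In particular $\sigma$ is resonant.

Let $V$ be the vector space of the solutions $\xi_i\in\CC((t))$ of \eqref{linear}
whose polar parts are $\kappa\,q_i(\partial)t^{-1}$, with a constant $\kappa$
independent of $i$. The linear chains are the elements of $V$ with $\kappa=1$.

Let $Z_i$ be the kernel of $q_i(\partial)$. It has dimension $\nu_i$ and is spanned
by the functions $t^de^{ct}$ with $0\le d<m_i(c)$. One of $Z_i,Z_{i+1}$ contains the
other, and $Z_{i+N}=e^tZ_i$. Introduce the spaces of sequences
\begin{align*}
\cY&=\{(y_i):\ y_i\in\CC((t)),\ \ y_{i+N}=e^ty_i,\ \
y_{i+1}-y_i\in Z_i+Z_{i+1}\},\\
\cZ&=\{(y_i):\ y_i\in Z_i,\ \ y_{i+N}=e^ty_i\}\subset\cY .
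\end{align*}
The differences $\zeta_j=y_{j+1}-y_j\in Z_j+Z_{j+1}$ in one period can be chosen
freely. They determine the element of $\cY$ through $\zeta_{j+N}=e^t\zeta_j$ and
\begin{equation}
y_i=\frac1{e^t-1}\sum_{j=i}^{i+N-1}\zeta_j .
\label{yzeta}
\end{equation}
All $y_i$ have the same polar part $\kappa/t$. By \eqref{qrel}, the formula
$\xi_i=q_i(\partial)y_i$ defines a linear map $\cY\to V$ with kernel $\cZ$.

This map is onto. Given an element of $V$, choose $y_i\in\kappa/t+\CC[[t]]$ with
$q_i(\partial)y_i=\xi_i$ for $1\le i\le N$, and extend by $y_{i+N}=e^ty_i$. By
\eqref{linear}, the difference $y_{i+1}-y_i$ is annihilated by $q_{i+1}(\partial)$
if $\sigma_i=1$ and by $q_i(\partial)$ if $\sigma_i=-1$. Therefore
\begin{equation}
V\cong\cY/\cZ,\qquad
\dim V=\sum_{i=1}^N\big(\max(\nu_i,\nu_{i+1})-\nu_i\big)=n .
\label{quotient}
\end{equation}

For $\sigma_j=-1$ the function $t^{d_j}e^{\epsilon_jt}$ lies in $Z_j$ but not in
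$Z_{j+1}$. Consider the $n$-dimensional subspace of $\cY$ on which
$\zeta_j=\gamma_jt^{d_j}e^{\epsilon_jt}$ for $\sigma_j=-1$ and $\zeta_j=0$ for
$\sigma_j=1$. Suppose that one of its elements lies in $\cZ$, and fix $c$. The
component of $y_i$ in $\CC[t]e^{ct}$ vanishes for $i\ll0$. If $j$ were the first
index with $\epsilon_j=c$ and $\zeta_j\ne0$, this component of $y_{j+1}$ would be
$\zeta_j\notin Z_{j+1}$, which is impossible.

So the subspace meets $\cZ$ trivially and maps isomorphically onto $V$. On it,
$\kappa$ is the sum over a period of the $\gamma_j$ with $d_j=0$. This sum is not
empty, since the last letter of a word has $\sigma_j=-1$ and $d_j=0$. This proves
(b) and completes the proof of Theorem \ref{thm:main}. \qed

\subsection{The number of solutions}

\begin{cor}\label{cor:count}
There is one isolated solution for each non-resonant pair $\pm\sigma$. For generic
parameters there are exactly $\frac12\binom{N}{n}$ meromorphic solutions.

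Divide $\epsilon_1,\dots,\epsilon_N$ into classes modulo $\ZZ$. Degenerate families
exist if and only if every class has an even number of members. If these numbers
are $2n_1,\dots,2n_p$, the number of degenerate families is
\[
\prod_{a=1}^p\frac1{n_a+1}\binom{2n_a}{n_a}.
\]
\end{cor}

\begin{proof}
There are $\binom Nn$ signatures, and generically none is resonant. The words of
levels $c$ and $c+1$ coincide. They contain exactly once each sign $\sigma_j$,
$1\le j\le N$, with $\epsilon_j\equiv c$ modulo $\ZZ$. An admissible signature is
therefore a free choice of one Dyck word for each class, and Dyck words are counted
by the Catalan numbers.
\end{proof}

\begin{exmp}
For non-integer $\nu$, formula \eqref{T} begins with
\[
\log\cT[\xi]=\frac{\sfp_1}{\nu}\,x
+\frac{\sfp_1^2-\nu\sfp_2}{2\nu^2(\nu^2-1)}\,x^2+\cdots .
\]
Take $N=4$, $\sigma=(-,+,-,+)$, $a_i=\alpha_i/2$ and $\epsilon_1=0$. Then
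$\nu_1=\nu_3=\nu=a_1+a_3$, $\sfp_1^{(1)}=\frac12\nu(\nu-1)+a_2a_3$ and
$\sfp_k^{(3)}=\sfp_k^{(1)}+a_1^k$. Formula \eqref{solution} gives
\[
g_1=\frac{a_1}{\nu}+\frac{a_1a_3(\nu-1+2a_2)}{\nu^2(\nu^2-1)}\,x+\cdots,
\]
as does direct substitution in \eqref{system}. The other two pairs $\pm\sigma$
give solutions with $g_1\sim(\alpha_4-\alpha_2)/(2x)$ and with
$g_2\sim(\alpha_1-\alpha_3)/(2x)$. This generic case is the one studied in
\cite{KO}.

For $N=6$ and $N=8$ there are generically $10$ and $35$ solutions. When all
$\alpha_i$ are even integers, there are instead $5$ families of dimension two and
$14$ families of dimension three, respectively.
\end{exmp}

\section{Even reflections and degeneracy}
\label{sec:even}

\subsection{Action of a reflection on the linear chain}

Let $r$ be any integer, and mark the data of the reflected solution with a tilde.
The quantities
\[
\tilde\epsilon_i=-\epsilon_{r+1-i},\qquad \tilde w_i(x)=-w_{r+1-i}(-x),\qquad
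\tilde U_i(x)=U_{r+2-i}(-x)
\]
satisfy \eqref{chain} and reproduce \eqref{reflection}. Hence
$\tilde\tau_i(x)=\tau_{r+2-i}(-x)$. Let $E^{(i)}$ be the power series factor of
$\xi_i$. By \eqref{parity} the reflected chain has
\begin{equation}
\tilde\sigma_i=-\sigma_{r+1-i},\qquad \tilde\nu_i=\nu_{r+2-i},\qquad
\tilde E^{(i)}(t)=E^{(r+2-i)}(-t).
\label{action}
\end{equation}
The formula for $\tilde\nu_i$ also follows directly from \eqref{nu}, for every
signature. On a degenerate family we have
$\tilde q_i(\lambda)=(-1)^{\tilde\nu_i}q_{r+2-i}(-\lambda)$, and \eqref{action} is
induced by the linear map
\begin{equation}
\tilde y_i(t)=-y_{r+2-i}(-t),\qquad\text{that is,}\qquad
\tilde\zeta_i(t)=\zeta_{r+1-i}(-t).
\label{J}
\end{equation}
Thus every reflection maps isolated solutions to isolated solutions, and maps
degenerate families affinely onto degenerate families.

If $\hP_r$ fixes the parameters, then $\epsilon_i+\epsilon_{r+1-i}$ is independent
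of $i$. In that case we choose the additive constant in \eqref{eps} so that
$\tilde\epsilon_i=\epsilon_i$. A non-empty $\cM_\sigma$ is mapped to itself exactly
when $\tilde\sigma=\pm\sigma$.

\subsection{Degeneracy induced by even reflections}

\begin{thm}\label{thm:even}
Let $r$ be even, let $\alpha_{r-i}=\alpha_i$ for all $i$, and put $i_0=r/2+1$.
\begin{enumerate}
\item[(a)] $\hP_r$ preserves a non-empty $\cM_\sigma$ if and only if
$\sigma_{r+1-i}=-\sigma_i$ for all $i$. For generic parameters with this symmetry
there are exactly $2^{n-1}$ invariant meromorphic solutions.
\item[(b)] If such a $\sigma$ is admissible, $\hP_r$ acts on $\cM_\sigma$ as an
affine involution. Its fixed set has dimension
\[
\frac{n+\omega}{2}-1,
\]
where $\omega\in\{0,1,2\}$ counts the odd numbers among $\nu_{i_0},\nu_{i_0+n}$.
\end{enumerate}
For $N\ge6$ this fixed set is a proper subspace of $\cM_\sigma$. Every solution
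outside it is sent to a degenerate partner.
\end{thm}

\begin{proof}
(a) Suppose that $\tilde\sigma=-\sigma$. Then $\tilde\nu_i=-\nu_i$ by \eqref{nu}.
So \eqref{action} gives $\nu_{i_0}=0$ and $\nu_{i_0-1}=-\nu_{i_0+1}=\pm1$. For
either of $\pm\sigma$ some index equals $-1$, and $\cM_\sigma$ is empty.

This leaves $\tilde\sigma=\sigma$. The map $i\mapsto r+1-i$ has no fixed point
modulo $N$, so there are $2^{n-1}$ such pairs $\pm\sigma$. For these,
$\nu_{i_0}=\sum_{j=i_0}^{i_0+n-1}\sigma_j(2\epsilon_j-1)$, and the $n$ numbers
$\epsilon_j$ in this sum are free. Generically all these signatures are
non-resonant, and each gives one invariant solution.

(b) Formula \eqref{J} defines an involution $J$ of $\cY$ that preserves $\cZ$ and
$\kappa$. We compute its trace on $V=\cY/\cZ$. In the coordinates $\zeta_i$, the
space $\cY$ is a direct sum of $N$ summands, and $J$ permutes them without fixing
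any. So its trace on $\cY$ is zero.

In $\cZ\cong\bigoplus_{i\bmod N}Z_i$ only the summands $i_0$ and $i_0+n$ are
preserved. On them $J$ acts by $y(t)\mapsto-y(-t)$ and $y(t)\mapsto-e^ty(-t)$,
respectively. The first $\nu_i$ Taylor coefficients are coordinates on $Z_i$. In
these coordinates both maps are triangular with diagonal $-1,1,-1,\dots$. So the
trace on $\cZ$ is $-\omega$, and the trace on $V$ is $\omega$.

The fixed subspace of $V$ therefore has dimension $(n+\omega)/2$. The invariant
functional $\kappa$ does not vanish on it, so the condition $\kappa=1$ lowers the
dimension by one. For $n\ge3$ we have $\omega<n$, which gives the last claim.
\end{proof}

\begin{exmp}
Let $N=4$ and $r=2$. For $\alpha=(2,0,0,0)$ the solutions holomorphic at the origin
are
\[
g_1=1,\qquad g_2=\frac{\gamma}{\gamma+(1-\gamma)e^{-x}},\qquad\gamma\in\CC .
\]
Here $\omega=0$, and $\hP_2$ acts by $\gamma\to1-\gamma$. It exchanges the constant
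solutions $\gamma=0$ and $\gamma=1$.

For $\alpha=(0,1,0,1)$ the signature $(+,-,+,-)$ is admissible, with
$\nu_2=\nu_4=1$. Then $\omega=2$ and $\hP_2$ fixes the whole line. The restriction
$N\ge6$ in the last claim of Theorem \ref{thm:even} is thus needed.
\end{exmp}

\section{The odd reflections}
\label{sec:odd}

In \cite{AGLZ} the odd reflection $\hP_1$ appears for $N=4$ as a duality, which
relates two descriptions of one solution. For every even $N$ the odd reflections
have the following rigidity.

\begin{thm}\label{thm:odd}
Let $r$ be odd and let $\alpha_{r-i}=\alpha_i$ for all $i$, with no further
condition on the parameters. Then $\hP_r$ preserves no degenerate family. If a
meromorphic solution and its image have poles at $x=0$ in the same components, they
are equal. There are exactly
\[
\binom{n-1}{\lfloor n/2\rfloor}
\]
invariant meromorphic solutions. They are given by \eqref{solution} and
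\eqref{isolated} with $\sigma_{r+1-i}=\sigma_i$.
\end{thm}

\begin{proof}
Put $i_1=(r+1)/2$. Since $\tilde\sigma_{i_1}=-\sigma_{i_1}$, the case
$\tilde\sigma=\sigma$ cannot occur. If $\tilde\sigma=-\sigma$, then \eqref{action}
gives $-\nu_{i_1}=\nu_{i_1+1}=\nu_{i_1}+\sigma_{i_1}$. Hence $\nu_{i_1}=\pm\frac12$
and $\sigma$ is not resonant. So $\cM_\sigma$ consists of one solution, which is
invariant.

It remains to count the pairs $\pm\sigma$ with $\sigma_{r+1-i}=\sigma_i$. Modulo
$N$, the map $i\mapsto r+1-i$ fixes $i_1$ and $i_1+n$ and has $n-1$ orbits of length
two. Normalize $\sigma_{i_1}=1$, and let $k$ of these orbits carry the sign $-1$.
The condition $\sum\sigma_i=0$ reads $1+\sigma_{i_1+n}+2(n-1-2k)=0$. It forces
$\sigma_{i_1+n}=(-1)^n$ and $k=\lfloor n/2\rfloor$.
\end{proof}

\section{Rational degenerate solutions and Kummer polynomials for every even $N$}
\label{sec:rational}

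Let all $\alpha_i$ be even integers and take $\epsilon_i\in\ZZ$. Let
$j_1<\dots<j_N$ be the indices with $\epsilon_j=0$. The signature defined by
$\sigma_{j_a}=(-1)^{a+1}$ is admissible, and $d_j=0$ whenever $\sigma_j=-1$. The
roots of $q_i$ are simple and form the set
\[
C_i=\{c\in\ZZ:\ j_{2s-1}+cN<i\le j_{2s}+cN\ \text{ for some }1\le s\le n\}.
\]
For $1\le s\le n$, let $g^{(s)}$ be the solution \eqref{family} with
$\gamma_j=1$ for $j\equiv j_{2s}$ modulo $N$ and all other $\gamma_j$ zero. For
$k\ge0$ put
\[
\chi_k(x)=e^{x/2}\,{}_1F_1(-k;1;-x),\qquad \chi_{-1-k}(x)=\chi_k(-x).
\]

\begin{thm}\label{thm:rational}
The solutions $g^{(1)},\dots,g^{(n)}$ are distinct and rational, and they span the
affine space $\cM_\sigma$. The solution $g^{(s)}$ is given by \eqref{solution} with
\begin{equation}
\tau_i=\mathrm{const}\cdot e^{(b_i-\frac12)x-\frac{x^2}{24}}\,
x^{-\nu_i(\nu_i-1)/2}
\det\big[\theta^{a-1}\chi_{c-b_i}\big]_{1\le a\le\nu_i,\ c\in C_i},\qquad
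b_i=\Big\lceil\frac{i-j_{2s}}{N}\Big\rceil .
\label{kummer}
\end{equation}
Every reflection sends $g^{(s)}$ to the solution $g^{(n+1-s)}$ of the reflected
parameters.
\end{thm}

Wronskians of this type are known to give rational solutions \cite{GGLM}. The
theorem places them inside the degenerate family and determines how the reflections
permute them.

\begin{proof}
The $g^{(s)}$ are affinely independent by Theorem \ref{thm:main}(b). For $g^{(s)}$
we have $\xi_i=q_i(\partial)\big(e^{b_it}/(e^t-1)\big)$.

The series $e^{bt}/(e^t-1)$ is the member $\xi_1$ of the chain with $N=2$,
$\epsilon_1=\epsilon_2=b$ and $\sigma=(+,-)$. There $g_1=g_2=1$, and \eqref{gD}
gives $w_1=x/2+1/4$. Hence
\[
U_1=\frac{x^2}4+\Big(\frac12-b\Big)x,\qquad
\cT\Big[\frac{e^{bt}}{e^t-1}\Big]=e^{(b-\frac12)x-\frac{x^2}{24}} .
\]
By Kummer's equation, $\theta^2\chi_k=\big(x^2/4+(k+\frac12)x\big)\chi_k$ for all
$k\in\ZZ$. So $\psi_c=\chi_{c-b}$ for this potential. Proposition \ref{prop:T}(ii)
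and \eqref{crum} now give \eqref{kummer}. Each $\tau_i$ is a polynomial times the
exponential of a polynomial, so $g^{(s)}$ is rational.

For $1\le a\le N$, let $y^{(a)}\in\cY$ have the differences
$\zeta_j=e^{\epsilon_jt}$ for $j\equiv j_a$ modulo $N$, and $\zeta_j=0$ otherwise.
By \eqref{yzeta}, $y_i^{(2s-1)}-y_i^{(2s)}$ is the sum of $e^{ct}$ over the integers
$c$ with $j_{2s-1}+cN<i\le j_{2s}+cN$. It lies in $Z_i$, so both $y^{(2s-1)}$ and
$y^{(2s)}$ represent $g^{(s)}$. Under a reflection, $\tilde j_{N+1-a}=r+1-j_a$, and
$\tilde\sigma$ again alternates along these indices, starting with $+$. By
\eqref{J}, $y^{(2s)}$ is sent to the element $y^{(N+1-2s)}$ for the reflected
parameters, which represents $g^{(n+1-s)}$.
\end{proof}

Cyclic permutations preserve the label $s$. For $N=4$ the reflections connect the
two labels. For $N\ge6$ the degeneracy is at least $n$-fold among rational
solutions, while reflections and cyclic permutations connect only the labels $s$
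and $n+1-s$.

\begin{exmp}\label{ex:source}
The degenerate pairs of \cite{AGLZ} have $N=4$ and
$\alpha=2(l+k,-k,-m,1-l+m)$, with integers $k,m\ge0$ and $l>m$ or $l\le-k$. One
member is the solution $(g_1,g_2)=(F^k_m,G^k_m)$ of that paper. The other is the
reflection of such a solution whose own $l,k,m$ satisfy the same inequality.

The Kummer determinant $R^{(m-1)}_{mk}(x,2l)$ of \cite{AGLZ} has the entries
$2^{k+i-1}(l-m+j)_{k+i-1}$ at $x=0$, where $1\le i,j\le m$. By Vandermonde's formula
its value there is a nonzero multiple of $\prod_{j=1}^m(l-m+j)_k$. The denominators
of $F^k_m,G^k_m$ consist of these determinants for the triples $(m,k,l)$,
$(m,k+1,l-1)$, $(m,k,l-1)$ and $(m+1,k,l)$. None of them vanishes at $x=0$ when
$l>m$ or $l\le-k$. Both members of a pair are therefore holomorphic at the origin.
By Theorem \ref{thm:main} they are two points on a whole line of meromorphic
solutions.

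For instance, take $\alpha=2(3,-1,-1,0)$ and
$(\epsilon_1,\dots,\epsilon_4)=(0,3,2,1)$. Then $(j_1,\dots,j_4)=(-10,-5,0,1)$ and
\[
C_1=\{0,2\},\quad C_2=\{2\},\quad C_3=\{2,3\},\quad C_4=\{3\}.
\]
We have $(b_1,\dots,b_4)=(2,2,2,3)$ for $s=1$ and $(0,1,1,1)$ for $s=2$. Formula
\eqref{kummer} gives
\begin{align*}
g^{(1)}:&\quad g_1=\frac{x-3}{x-2},&& g_2=1,\\
g^{(2)}:&\quad g_1=\frac{(x+1)(x^2+4x+6)}{(x+2)(x^2+2x+2)},
&& g_2=\frac{x^2+2x+2}{(x+1)(x^2+4x+2)} .
\end{align*}
This is the pair found for these parameters in \cite{AGLZ}.
\end{exmp}

\begin{exmp}
Let $N=6$, $\alpha=(0,0,-2,0,0,4)$ and
$(\epsilon_1,\dots,\epsilon_6)=(1,1,1,0,0,0)$. The three solutions \eqref{kummer}
have $g_2=g_4=0$, $g_6=1$ and
\[
(g_1,g_3,g_5)=\Big(\frac{x}{x-1},\frac1{1-x},0\Big),\qquad(0,1,0),\qquad
\Big(0,\frac1{1+x},\frac x{1+x}\Big).
\]
They span a plane of meromorphic solutions. The reflection $\hP_6$ fixes the
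parameters, exchanges the first and third solutions and fixes the second. Its fixed
set in the plane is a line, as Theorem \ref{thm:even} requires for $n=3$.
\end{exmp}

\section{Summary and conclusions}

The transform $\cT$ converts the meromorphic solutions of \eqref{system} into
solutions of the linear chain \eqref{linear}, for every even $N$ and all
parameters. On the linear side a reflection is the substitution $t\to-t$ combined
with a reversal of the chain. Degeneracy is a resonance of the hypergeometric
equation \eqref{hyper}. For $N\ge4$ it occurs exactly when the $\epsilon_i$ can be
paired modulo integers, and it then produces affine families of dimension $N/2-1$.
Among the reflections that fix the parameters, only even ones can preserve such a
family.

Two questions are not treated here. Our list contains all rational solutions, but
we have proved rationality only for those of section \ref{sec:rational}. We have
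also not excluded solutions that are single-valued around $x=0$ without being
meromorphic there, so all our counts refer to meromorphic solutions.

\appendix
\section{Convergence of the Schur function series}
\label{app}

We prove Proposition \ref{prop:T}(iv). Suppose that $|E_k|\le R^k$. The constants
$R_1,R_2,R_3$ below depend only on $R$ and $\nu$.

Since $|\nu^{\underline k}|\le(|\nu|+1)^kk!$, we have $|\se_k|\le R_1^kk!$. For
$k\ge1$, $\sfh_k$ is a signed sum of the products $\se_{k_1}\se_{k_2}\cdots$ over
the $2^{k-1}$ compositions of $k$. Hence $|\sfh_k|\le(2R_1)^kk!$. Put
$u=\lceil|\nu|\rceil$ and $\delta=\inf_{k\ge1}|\nu+k|/k>0$. Then
\[
|(\nu-b-1)^{\underline j}|\le j!\binom{b+u+j}{j}\le j!\,2^{b+u+j},\qquad
|(\nu+1)_a|\ge\delta^aa! .
\]
Because $(a-j)!\,j!\le a!$, formula \eqref{K} gives $|K_{ab}|\le R_2^{a+b+1}$.

A diagram with $d$ boxes and $\rho$ diagonal boxes has $\sum_i(a_i+b_i+1)=d$ and
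$\rho!\le2^{\rho^2}\le2^d$. Therefore $|\det[K_{a_ib_j}]|\le(2R_2)^d$. There are at
most $2^d$ diagrams with $d$ boxes, and $\sum_{|Y|=d}H_Y^{-2}=1/d!$. By the
Cauchy--Schwarz inequality, the coefficient of $x^d$ in $\cT[\xi]$ is at most
$R_3^d/\sqrt{d!}$ in modulus. So $\cT[\xi]$ is entire of order at most $2$. \qed

\begin{thebibliography}{99}

\bibitem{Ad} V.E. Adler, Nonlinear chains and Painlev\'e equations, Physica D 73
(1994) 335--351.

\bibitem{AGLZ} H. Aratyn, J.F. Gomes, G.V. Lobo and A.H. Zimerman, Extended
symmetry of higher Painlev\'e equations of even periodicity and their rational
solutions, arXiv preprint, September 2024.

\bibitem{AGLZ2} H. Aratyn, J.F. Gomes, G.V. Lobo and A.H. Zimerman, Two-fold
degeneracy of a class of rational Painlev\'e V solutions, arXiv:2310.01585.

\bibitem{CD} P.A. Clarkson and C. Dunning, Rational solutions of the fifth
Painlev\'e equation. Generalised Laguerre polynomials, arXiv:2304.01579.

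\bibitem{CL} E.A. Coddington and N. Levinson, \emph{Theory of Ordinary
Differential Equations}, McGraw-Hill, 1955.

\bibitem{Cr} M.M. Crum, Associated Sturm--Liouville systems, Quart. J. Math. 6
(1955) 121--127.

\bibitem{DG} J.J. Duistermaat and F.A. Gr\"unbaum, Differential equations in the
spectral parameter, Comm. Math. Phys. 103 (1986) 177--240.

\bibitem{GGLM} D. G\'omez-Ullate, Y. Grandati, S. Lombardo and R. Milson, Rational
solutions of dressing chains and higher order Painlev\'e equations,
arXiv:1811.10186.

\bibitem{GGM} D. G\'omez-Ullate, Y. Grandati and R. Milson, Complete classification
of rational solutions of $A_{2n}$-Painlev\'e systems, arXiv:2010.00076.

\bibitem{GLS} V.I. Gromak, I. Laine and S. Shimomura, \emph{Painlev\'e Differential
Equations in the Complex Plane}, de Gruyter, 2002.

\bibitem{GR} K.I. Gross and D.St.P. Richards, Total positivity, spherical series,
and hypergeometric functions of matrix argument, J. Approx. Theory 59 (1989)
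224--246.

\bibitem{KO} K. Kaneko and Y. Ohyama, Fifth Painlev\'e transcendents which are
analytic at the origin, Funkcial. Ekvac. 50 (2007) 187--212.

\bibitem{KLM} A.V. Kitaev, C.K. Law and J.B. McLeod, Rational solutions of the
fifth Painlev\'e equation, Differential Integral Equations 7 (1994) 967--1000.

\bibitem{KST} A. Kostenko, A. Sakhnovich and G. Teschl, Commutation methods for
Schr\"odinger operators with strongly singular potentials, arXiv:1010.4902.

\bibitem{Mac} I.G. Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{Mat} K. Matsuda, Rational solutions of the Noumi and Yamada system of
type $A_5^{(1)}$, arXiv:0708.2960.

\bibitem{NY} M. Noumi and Y. Yamada, Higher order Painlev\'e equations of type
$A^{(1)}_l$, Funkcial. Ekvac. 41 (1998) 483--503.

\bibitem{Sh} S. Shimomura, Critical behaviours of the fifth Painlev\'e
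transcendents and the monodromy data, arXiv:1602.08808.

\bibitem{SRK} U.P. Sukhatme, C. Rasinariu and A. Khare, Cyclic shape invariant
potentials, arXiv:hep-ph/9706282.

\bibitem{Ts} T. Tsuda, Universal characters, integrable chains and the Painlev\'e
equations, Adv. Math. 197 (2005) 587--606.

\bibitem{VS} A.P. Veselov and A.B. Shabat, Dressing chains and the spectral theory
of the Schr\"odinger operator, Funct. Anal. Appl. 27 (1993) 81--96.

\end{thebibliography}
\end{document}
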